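\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\ka}{\varkappa}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\BC}{\mathbb C}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
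\newcommand{\fh}{\mathfrak h}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fw}{\mathfrak w}
\newcommand{\Som}{\mathfrak S_\omega}
\newcommand{\lin}{\operatorname{span}}

\begin{document}

\title[The abstract square root problem]
{Sharp estimates in the abstract square root problem of Kato}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be a bounded coercive operator on a Hilbert space. The supremum, over
all closed operators $S$, of the constant in Kato's square root estimate for
$A=S^*BS$ is computed up to factors that depend only on the sectoriality angle
of $B$. It follows that $\cD(A^{1/2})=\cD(S)$ for every $S$ if and only if
$\Im(e^{-it}B)$ belongs to the Matsaev ideal for some $t$.

We also find the optimal substitute for the square root property. The domain of
any closed form of angle $\al$ lies between the real interpolation spaces
$(X,\cD(A))_{1/2,\,q}$ with $q=2\pi/(\pi+2\al)$ and $q=2\pi/(\pi-2\al)$, and
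neither exponent can be improved.
\end{abstract}

\maketitle

\section*{INTRODUCTION}

We study square roots of operators
\begin{equation}
\label{def A}
A=S^*BS,
\end{equation}
where $S$ is a closed densely defined operator from a Hilbert space $X$ to a
Hilbert space $Y$ and $B$ is a bounded operator on $Y$ whose real part is
positive and invertible. The numerical range of $B$ is then contained in a
sector
$$
\Sigma_\al=\{\rho e^{it}:\ \rho\ge0,\ |t|\le\al\},\qquad 0<\al<\pi/2 .
$$
The operator $A$ is associated with the form $\fa(u,v)=\langle BSu,Sv\rangle$ on
$V=\cD(S)$. Every closed densely defined form with values in $\Sigma_\al$ can be
written in this way \cite[Theorem VI.3.2]{Kbook}.

Throughout, Hilbert spaces are complex and separable. Forms are linear in the
first argument, and $\fa[u]=\fa(u,u)$. The letters $C$ and $c$ stand for
positive constants that depend only on $\al$.

Kato \cite{K1} proved that $\cD(A^s)=\cD(A^{*s})$ for $0<s<1/2$ and asked about
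$s=1/2$. By results of Kato \cite{K2} and Lions \cite{Lions}, this amounts to
asking whether $A$ has \emph{the square root property}
$$
\cD(A^{1/2})=V .
$$
McIntosh \cite{McI} showed that it can fail; more counterexamples are given in
\cite{Arl}. It holds if $S$ is the gradient on $\mathbb R^d$ and $B$ is a
multiplication operator, by the theorem of Auscher, Hofmann, Lacey, McIntosh and
Tchamitchian \cite{AHLMT}. The abstract positive results rest on relations
between $B$ and $S$, such as mapping properties in interpolation scales or
subordination of a perturbation; see \cite{Lions}, \cite{K2}, \cite{GHN},
\cite{CK}.

McIntosh's example leaves two questions. For which coefficients $B$ is the
answer to Kato's question positive whatever $S$ may be, and with what constant?
And how far apart can $\cD(A^{1/2})$ and $V$ be for an arbitrary $B$? We know of
no earlier answer to either of them. Both are answered here.

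Let $m(t)$ be the smaller of the ranks of the positive and the negative part of
the self-adjoint operator $\Im(e^{-it}B)$. Theorem \ref{thm main} says that
\textit{the supremum over $S$ of the constant in the equivalence
$\|A^{1/2}u\|\asymp(\Re\fa[u])^{1/2}$ is comparable to
$$
\exp\Big(\frac1{2\pi}\int_{-\al}^{\al}\log^+m(t)\,dt\Big).
$$}
From this we deduce Theorem \ref{thm crit}: \textit{all operators \eqref{def A}
with a given $B$ have the square root property if and only if $\Im(e^{-it}B)$
lies in the Matsaev ideal for some $t$.}

As to the second question, the inequality $\Re\fa[u]\le\|Au\|\,\|u\|$ gives the
standard inclusions
$$
(X,\cD(A))_{1/2,\,1}\subset V\subset(X,\cD(A))_{1/2,\,\infty},
$$
whereas the square root property means that $V=(X,\cD(A))_{1/2,\,2}$. Theorem
\ref{thm embed} shows that \textit{the indices $1$ and $\infty$ can always be
replaced by $2\pi/(\pi+2\al)$ and $2\pi/(\pi-2\al)$, and by no better ones.}

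The closest earlier work is the theory of triangular truncation and of
factorization along chains of projections, due to Gohberg, Krein and Matsaev
\cite[Chapters III and IV]{GK}. The Matsaev ideal is the natural limit of that
theory, and our Lemma \ref{lem cot} is a finite-dimensional version of its
extremal computation for the triangular truncation. The link between square
roots and such truncations, through an operator $S$ with lacunary spectrum, goes
back to McIntosh's counterexample. We show that the linear quantity of Gohberg
and Krein gives, up to a bounded error, the \emph{logarithm} of the nonlinear
one.

Two other sources should be named. Upper $\ell^r$ estimates with some $r>1$ hold
for all bases of a Hilbert space, by theorems of V.~and N.~Gurari\u{\i}
\cite{GG} and James \cite{James}. Related power bounds for triangular factors of
matrices are due to Feischl \cite{Fei} and Gantumur \cite{Gan}. Lemma
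\ref{lem frac} is an estimate of this kind, with the exact exponent in terms of
the angle. The passage from upper estimates for $A$ and $A^*$ to two-sided
estimates is the duality argument of \cite{K2} and \cite{Lions}.

Our results use no information about $S$, and for this reason they do not
contain the theorem of \cite{AHLMT}. A nonzero multiplication operator on
$L^2(\mathbb R^d;\BC^d)$ is not compact. So Theorem \ref{thm crit} shows that
special properties of the gradient are needed for every coefficient matrix that
is not a constant multiple of a Hermitian one.

Section 1 contains the definitions and the statements. The inclusions for $V$
are obtained in Section 2. Section 3 describes the finite-dimensional problem
behind Theorem \ref{thm main}, and Section 4 contains the proof of that theorem.
The criterion and the optimality of the inclusions are treated in Section 5. Two
computational lemmas are postponed to Section 6.

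\section{A FORMULA FOR THE SQUARE ROOT CONSTANT AND AN EMBEDDING RESULT}

\subsection{The square root constant}
Let $A$, $\fa$ and $V$ be as above. We write
$$
\fh[u]=\Re\fa[u],\qquad \si=1/\cos\al .
$$
We have $B=(\Re B)^{1/2}(I+iK)(\Re B)^{1/2}$ with $K=K^*$ and $\|K\|\le\tan\al$.
Therefore
\begin{equation}
\label{CS}
|\langle By,y'\rangle|\le
\si\,(\Re\langle By,y\rangle)^{1/2}(\Re\langle By',y'\rangle)^{1/2},
\qquad y,y'\in Y .
\end{equation}
The adjoint $A^*=S^*B^*S$ has the same $V$ and the same $\fh$.

\begin{definition}
\emph{The square root constant} $\ka(A)\in[1,\infty]$ is the infimum of all
$\ka\ge1$ such that
$$
\ka^{-1}\fh[u]^{1/2}\le\|A^{1/2}u\|\le\ka\,\fh[u]^{1/2},\qquad u\in\cD(A).
$$
\end{definition}

Since $\cD(A)$ is a core both for $\fa$ and for $A^{1/2}$, the inequality
$\ka(A)<\infty$ implies the square root property.

\subsection{An invariant of a sectorial form}
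A sesquilinear form $\fb$ on a vector space is said to be \emph{of angle $\al$}
if all values $\fb[v]$ belong to $\Sigma_\al$. For $|t|\le\al$, let $n_\pm(t)$
be the supremum of the dimensions of the subspaces on which the quadratic form
$\pm\Im(e^{-it}\fb[v])$ is positive definite.

\begin{definition}
We put $m(t)=\min(n_+(t),n_-(t))$ and
$$
\La(\fb)=\frac1{2\pi}\int_{-\al}^{\al}\log^+m(t)\,dt\ \in[0,\infty].
$$
We write $\La(B)$ for the value of $\La$ at the form $\langle B\cdot,\cdot\rangle$
on $Y$.
\end{definition}

No norm on the underlying space enters this definition. A form and its adjoint
have the same $\La$, and $\La(\fa)\le\La(B)$. The identity
$$
\Im(e^{-it}\fb[v])=\cos t\,\big(\Im\fb[v]-\tan t\,\Re\fb[v]\big)
$$
shows that $n_+$ is nonincreasing, $n_-$ is nondecreasing and $n_-(-\al)=0$. We
call
$$
t_0=\sup\{t\in[-\al,\al]:\ n_-(t)\le n_+(t)\}
$$
\emph{the median} of $\fb$. For every $s\in[-\al,\al]$,
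\begin{equation}
\label{median}
2\pi\La(\fb)\le\int_{-\al}^{s}\log^+n_-(t)\,dt+\int_s^{\al}\log^+n_+(t)\,dt ,
\end{equation}
with equality for $s=t_0$.

\subsection{The formula and the criterion}

\begin{theorem}
\label{thm main}
\textup{(1)} Every operator \eqref{def A} satisfies $\ka(A)\le Ce^{\La(\fa)}$.

\textup{(2)} For every $B$,
$$
c\,e^{\La(B)}\le\sup_S\ka(S^*BS)\le C\,e^{\La(B)},
$$
where $S$ runs over all closed densely defined operators from Hilbert spaces to
$Y$.
\end{theorem}

\emph{The Matsaev ideal} $\Som$ consists of the compact operators whose singular
numbers satisfy $\sum_k s_k/k<\infty$. It contains all Schatten classes
$\mathfrak S_p$, $p<\infty$.

\begin{theorem}
\label{thm crit}
For a given $B$, the following conditions are equivalent.

\textup{(i)} The operator $S^*BS$ has the square root property for every $S$.

\textup{(ii)} $\La(B)<\infty$.

\textup{(iii)} $\Im(e^{-it}B)\in\Som$ for some $t\in[-\al,\al]$.
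\end{theorem}

\subsection{The embedding result}
Let $E_j$, $j\in\BZ$, be the spectral projection of $|A|=(A^*A)^{1/2}$ for the
interval $[2^j,2^{j+1})$. For $u\in X$ and $1\le q\le\infty$, put
$$
b_j(u)=2^{j/2}\|E_ju\|,\qquad \|u\|_{A,q}=\|(b_j(u))_j\|_{\ell^q(\BZ)} .
$$
The corresponding objects for $A^*$ are denoted by $E'_j$, $b'_j(u)$ and
$\|u\|_{A^*,q}$. The operators $A$ and $|A|$ have the same domain and the same
graph norm. Hence $(X,\cD(A))_{1/2,\,q}$ is the space of those $u$ for which
$\|u\|+\|u\|_{A,q}$ is finite, and this expression is an equivalent norm on it
\cite[\S1.18.2]{Tri}.

\begin{theorem}
\label{thm embed}
Put $r=2\pi/(\pi+2\al)$, so that the conjugate exponent is $r'=2\pi/(\pi-2\al)$.

\textup{(1)} For every closed densely defined form of angle $\al$,
$$
(X,\cD(A))_{1/2,\,r}\subset V\subset(X,\cD(A))_{1/2,\,r'},
$$
and $c\|u\|_{A,r'}\le\fh[u]^{1/2}\le C\|u\|_{A,r}$ for $u\in V$.

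\textup{(2)} There is a closed densely defined form of angle $\al$ for which the
first inclusion fails with every $q>r$ in place of $r$, and the second one fails
with every $q<r'$ in place of $r'$.
\end{theorem}

\section{ESTIMATES OF THE FORM BY SPECTRAL BLOCKS}

The following inequality will be used twice; it is proved in Section 6. Only one
triangle of the Gram matrix appears on its right side.

\begin{lemma}
\label{lem frac}
Let $\fb$ be a form of angle $\pi\be/2$, where $0<\be<1$. For any vectors
$v_1,\dots,v_n$ and any positive numbers $l_1,\dots,l_n$ with sum $1$,
$$
\Re\fb\Big[\sum_jv_j\Big]\le\frac4{1-\be}\sum_{j\le k}
(l_jl_k)^{-\be/2}\,|\fb(v_j,v_k)| .
$$
\end{lemma}

We call a vector $u$ \emph{$A$-finite} if it is a finite sum of the vectors
$E_ju$. Such vectors belong to $\cD(A)$. For any $u\in X$,
\begin{equation}
\label{decay}
|\fa(E_ju,E_ku)|\le\|AE_ju\|\,\|E_ku\|\le2\cdot2^{(j-k)/2}\,b_j(u)b_k(u).
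\end{equation}

\begin{lemma}
\label{lem dual}
Let $1<q<\infty$. Suppose that $\fh[u]^{1/2}\le M\|u\|_{A,q}$ for all $A$-finite
$u$ and that $\fh[v]^{1/2}\le M\|v\|_{A^*,q}$ for all $A^*$-finite $v$. Then
every $u$ with $\|u\|_{A,q}<\infty$ belongs to $V$, and
$$
(\si M)^{-1}\|u\|_{A,q'}\le\fh[u]^{1/2}\le M\|u\|_{A,q},\qquad u\in V .
$$
\end{lemma}

\begin{proof}
Let $\|u\|_{A,q}<\infty$. The sums $\sum_{|j|\le n}E_ju$ form a Cauchy sequence
for $\fh$ and converge in $X$ to $u-u_0$, where $u_0\in\ker A$. The form is
closed and $\fh[u_0]=0$. So $u\in V$, and the right inequality holds.

Let $A=U|A|$ be the polar decomposition; then $UE_j=E'_jU$. Given $u\in V$, take
a finitely supported sequence $c_j\ge0$ that vanishes whenever $E_ju=0$, and put
$$
v=\sum_jc_j2^{-j/2}\,UE_ju/\|E_ju\| .
$$
This vector is $A^*$-finite, and $b'_j(v)=c_j$. Moreover,
$$
\fa(u,v)=\langle u,A^*v\rangle
=\sum_jc_j2^{-j/2}\,\frac{\langle u,|A|E_ju\rangle}{\|E_ju\|}
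\ge\sum_jc_jb_j(u).
$$
By \eqref{CS}, $\sum_j c_jb_j(u)\le\si M\,\fh[u]^{1/2}\|(c_j)\|_q$. Taking the
supremum over $(c_j)$ gives the left inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm embed}, \textup{(1)}]
Put $\be=2\al/\pi$, so that $r(1+\be)=2$. Let $u\ne0$ be $A$-finite and
$b_j=b_j(u)$. Apply Lemma \ref{lem frac} to the nonzero vectors $E_ju$, with
$l_j=b_j^r/\|b\|_r^r$. Writing $x_j=b_jl_j^{-\be/2}$ and using \eqref{decay}, we
get
$$
\fh[u]\le\frac8{1-\be}\sum_{j\le k}2^{(j-k)/2}x_jx_k
\le\frac{28}{1-\be}\sum_jx_j^2=\frac{28}{1-\be}\,\|b\|_r^2 .
$$
The same estimate holds for $A^*$, and Lemma \ref{lem dual} completes the proof.
\end{proof}

\section{OUTLINE OF THE PROOF OF THEOREM \ref{thm main}}

\begin{definition}
Vectors $t_1,\dots,t_n$ form \emph{a triangular system} for a form $\fb$ if
$$
\fb(t_j,t_k)=0\quad\text{for } j<k,\qquad |\fb[t_j]|=1\quad\text{for all } j .
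$$
\end{definition}

Such vectors are linearly independent. We identify $\phi\in[-\al,\al]^n$ with a
diagonal matrix and consider the form
$\fb_\phi(x,y)=\langle e^{i\phi}x,y\rangle$ on $\BC^n$. It satisfies
\begin{equation}
\label{coerc}
\si^{-1}\|x\|^2\le\Re\fb_\phi[x]\le|\fb_\phi[x]|\le\|x\|^2 .
\end{equation}
For this form, $n_+(t)$ and $n_-(t)$ are the numbers of the $\phi_l$ that are
greater than $t$ and less than $t$, respectively. We write
$\La(\phi)=\La(\fb_\phi)$.

Any form of angle $\al$ on an $n$-dimensional space, with positive definite real
part, is carried to some $\fb_\phi$ by a linear isomorphism. To see this,
diagonalize its real and imaginary parts simultaneously and rescale the basis.

\begin{definition}
Let $\cK(\phi)$ be the supremum of $\|\sum_jx_jt_j\|$ over all triangular systems
$t_1,\dots,t_n$ for $\fb_\phi$ and all $x\in\BC^n$ with $\|x\|=1$.
\end{definition}

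By \eqref{coerc}, $1\le\|t_j\|^2\le\si$, so that $1\le\cK(\phi)\le\sqrt{n\si}$.
The function $\cK$ is invariant under permutations of the coordinates, and
$\cK(0)=1$. Theorem \ref{thm main} will be derived from the following statement,
whose constants do not depend on $n$.

\begin{proposition}
\label{prop K}
For all $\phi\in[-\al,\al]^n$, we have
$e^{\La(\phi)-1/2}\le\cK(\phi)\le Ce^{\La(\phi)}$.
\end{proposition}

Both bounds come from the convexity of $\log\cK$. The lower one is given by the
derivative at $\phi=0$. The upper one reduces to vectors $\phi$ with only two
different coordinates, to which Lemma \ref{lem frac} applies.

To return to operators, we will correct the Gram matrix of the vectors $E_ju$ so
that it becomes triangular, without increasing $\La$. Conversely, every
triangular system for $B$ will produce an operator $S$. Square roots enter only
through the following case of the Heinz--Kato inequality.

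\begin{theoremA}[{\cite[Theorem 1]{KH}}]
Let $A_1$ and $A_2$ be maximal accretive operators on a Hilbert space such that
$\cD(A_1)\subset\cD(A_2)$ and $\|A_2u\|\le M\|A_1u\|$ on $\cD(A_1)$. Then
$\cD(A_1^{1/2})\subset\cD(A_2^{1/2})$ and
$\|A_2^{1/2}u\|\le e^{\pi^2/8}M^{1/2}\|A_1^{1/2}u\|$ on $\cD(A_1^{1/2})$.
\end{theoremA}

Applied to $A$ and $|A|$ in both orders, it gives
\begin{equation}
\label{root}
c\|u\|_{A,2}\le\|A^{1/2}u\|\le C\|u\|_{A,2},\qquad u\in\cD(A).
\end{equation}

\section{THEOREM \ref{thm main}: DETAILS OF PROOF}

\begin{lemma}
\label{lem convex}
The function $\log\cK$ is convex on $[-\al,\al]^n$.
\end{lemma}

\begin{proof}
Take $\phi^0,\phi^1\in[-\al,\al]^n$ and put $\phi(z)=(1-z)\phi^0+z\phi^1$ for
$0\le\Re z\le1$. Each form
$\fb^z(x,y)=\langle e^{i\phi(z)}x,y\rangle$ has a positive definite real part.
Fix $s\in(0,1)$, a triangular system $(t_j)$ for $\fb_{\phi(s)}$ and a unit vector
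$x$.

There are unique vectors $t_j(z)\in t_j+\lin(t_{j+1},\dots,t_n)$ such that
$\fb^z(t_j(z),t_k)=0$ for all $k>j$. By Cramer's rule, they are holomorphic in a
neighbourhood of the closed strip. So are the functions
$$
d_j(z)=\fb^z(t_j(z),t_j)=\fb^z[t_j(z)],
$$
which have positive real parts. Using the principal branch, define
$$
\tau_j(z)=\frac{d_j(s)^{1/2}}{d_j(z)^{1/2}}\;e^{i\phi(z)/2}\,t_j(z).
$$
If $\psi=\phi(\Re z)$, then
$(e^{i\phi(z)/2})^*e^{i\psi}e^{i\phi(z)/2}=e^{i\phi(z)}$. Since $|d_j(s)|=1$, it
follows that $(\tau_j(z))$ is a triangular system for $\fb_\psi$.

Thus the holomorphic function $F(z)=\sum_jx_j\tau_j(z)$ satisfies
$\|F(z)\|\le\cK(\phi(\Re z))\le\sqrt{n\si}$. We have $t_j(s)=t_j$, and the matrix
$e^{i\phi(s)/2}$ is unitary. By the three lines theorem,
$$
\Big\|\sum_jx_jt_j\Big\|=\|F(s)\|\le\cK(\phi^0)^{1-s}\,\cK(\phi^1)^s .
$$
It remains to take the supremum over $(t_j)$ and $x$.
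\end{proof}

\begin{lemma}
\label{lem vertex}
Suppose that the coordinates of $\phi\in[-\al,\al]^n$ take exactly two values
$a<b$, and let $m$ be the smaller of their multiplicities. Then
$\cK(\phi)\le Cm^{(b-a)/2\pi}$.
\end{lemma}

\begin{proof}
Write $e^{i\phi}=\zeta(I+\gamma P)$, where $|\zeta|=1$, $|\gamma|\le2$ and $P$ is
an orthogonal projection of rank $m$. Let $(t_j)$ be a triangular system for
$\fb_\phi$. Put $F_j=\lin(t_j,\dots,t_n)$ and choose unit vectors
$e_j\in F_j\ominus F_{j+1}$. They form an orthonormal basis, so the numbers
$p_j=\|Pe_j\|\le1$ satisfy $\sum_jp_j^2=m$.

We can write $t_j=c_j(e_j-y_j)$, where $y_j\in F_{j+1}$ and
$0<|c_j|\le\|t_j\|\le\si^{1/2}$. The equality $\fb_\phi(t_j,y_j)=0$ means that
$\fb_\phi[y_j]=\zeta\gamma\langle Pe_j,y_j\rangle$. By \eqref{coerc},
$\|y_j\|\le2\si p_j$, and hence $\|Pt_j\|\le3\si^{3/2}p_j$. For $j<k$,
triangularity now gives
\begin{equation}
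\label{offdiag}
|\langle t_j,t_k\rangle|=|\gamma|\,|\langle Pt_j,Pt_k\rangle|\le18\si^3p_jp_k .
\end{equation}

The level sets of the nondecreasing function
$j\mapsto\max(1,\lceil p_1^2+\dots+p_j^2\rceil)$ divide $\{1,\dots,n\}$ into
consecutive intervals $J_1,\dots,J_\mu$. Here $\mu\le m$, and
$\sum_{j\in J_g}p_j^2\le2$ for each $g$. Let $\|x\|=1$ and
$w_g=\sum_{j\in J_g}x_jt_j$. By \eqref{offdiag} and the Cauchy--Schwarz
inequality,
$$
\|w_g\|^2\le(\si+36\si^3)\sum_{j\in J_g}|x_j|^2 .
$$

The form $\fb=e^{-i(a+b)/2}\fb_\phi$ is of angle $(b-a)/2\le\al$. It satisfies
$\Re\fb[v]\ge\si^{-1}\|v\|^2$, and $\fb(w_g,w_{g'})=0$ for $g<g'$. Lemma
\ref{lem frac} with $\be=(b-a)/\pi$ and $l_g=1/\mu$ gives
$$
\Big\|\sum_jx_jt_j\Big\|^2\le\frac{4\si}{1-2\al/\pi}\,\mu^{\be}\sum_g\|w_g\|^2
\le Cm^{(b-a)/\pi},
$$
as required.
\end{proof}

The proof of the next lemma is postponed to Section 6.

\begin{lemma}
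\label{lem cot}
For every $\phi\in[-\al,\al]^n$ there is an orthonormal basis $e_1,\dots,e_n$ of
$\BC^n$ such that
$$
\frac1n\Im\sum_{j<k}\langle\phi e_j,e_k\rangle\ge\La(\phi)-\frac12 .
$$
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop K}]
Let $a$ and $b$ be the least and the greatest coordinate of $\phi$. If $a=b$, then
$\cK(\phi)=1$ and $\La(\phi)=0$. Assume that $a<b$. For $a<t<b$, put $\phi^t_l=b$
if $\phi_l>t$ and $\phi^t_l=a$ otherwise. Then
$$
\phi=\frac1{b-a}\int_a^b\phi^t\,dt,
$$
which is a finite convex combination. For all but finitely many $t\in(a,b)$, the
smaller multiplicity in $\phi^t$ equals $m(t)\ge1$. By Lemmas \ref{lem convex}
and \ref{lem vertex},
$$
\log\cK(\phi)\le\log C+\frac1{2\pi}\int_a^b\log m(t)\,dt=\log C+\La(\phi).
$$

For the lower bound, take the basis from Lemma \ref{lem cot} and let
$\eps\downarrow0$. The vectors $t_j\in e_j+\lin(e_{j+1},\dots,e_n)$ defined by
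$\fb_{\eps\phi}(t_j,e_k)=0$, $k>j$, satisfy
$$
t_j=e_j-i\eps\sum_{k>j}\langle\phi e_j,e_k\rangle e_k+O(\eps^2),\qquad
|\fb_{\eps\phi}[t_j]|=1+O(\eps^2).
$$
After normalization, they form a triangular system with the same expansion. Hence
$$
\cK(\eps\phi)\ge\frac1n\Re\Big\langle\sum_jt_j,\sum_ke_k\Big\rangle
\ge1+\eps\big(\La(\phi)-\tfrac12\big)+O(\eps^2).
$$
On the other hand, $\log\cK(\eps\phi)\le\eps\log\cK(\phi)$, by Lemma
\ref{lem convex} and the equality $\cK(0)=1$. Dividing by $\eps$ and passing to
the limit, we get $\log\cK(\phi)\ge\La(\phi)-\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}, \textup{(1)}]
Let $u\ne0$ be $A$-finite. Put $b_j=b_j(u)$, $J=\{j:b_j\ne0\}$ and
$f_j=E_ju/b_j$ for $j\in J$. Let $t_0$ be the median of $\fa$, and let $(e_j)$ be
the standard basis of $\BC^J$. Define a Hermitian form $\fp$ on $\BC^J$ by
$$
\fp[e_j]=10,\qquad \fp(e_j,e_k)=-e^{-it_0}\fa(f_j,f_k)\quad\text{for } j<k .
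$$
By \eqref{decay}, the sum of the moduli of the off-diagonal entries in any row is
at most $4\sum_{d\ge1}2^{-d/2}<10$. So $\fp$ is positive definite. The form
$$
\fw(x,y)=\fa\Big(\sum_jx_jf_j,\sum_ky_kf_k\Big)+e^{it_0}\fp(x,y)
$$
is of angle $\al$ and has a positive definite real part. It satisfies
$\fw(e_j,e_k)=0$ for $j<k$ and $|\fw[e_j]|\le12$.

The term $e^{it_0}\fp$ contributes $\sin(t_0-t)\,\fp[x]$ to $\Im(e^{-it}\fw[x])$.
For $t>t_0$ this contribution is nonpositive, so that $n_+(t)$ for $\fw$ does not
exceed $n_+(t)$ for $\fa$. The same holds for $n_-(t)$ when $t<t_0$. By
\eqref{median}, $\La(\fw)\le\La(\fa)$.

Write $\fw(x,y)=\fb_\phi(Rx,Ry)$ with an isomorphism $R$. The vectors
$|\fw[e_j]|^{-1/2}Re_j$ form a triangular system for $\fb_\phi$. Since
$u=\sum b_jf_j$, Proposition \ref{prop K} gives
$$
\fh[u]\le\Re\fw[b]\le\|Rb\|^2\le12\,\cK(\phi)^2\sum_jb_j^2
\le Ce^{2\La(\fa)}\|u\|_{A,2}^2 .
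$$
The adjoint form has the same $\La$, so the corresponding estimate holds for
$A^*$. Now apply Lemma \ref{lem dual} with $q=2$, and then \eqref{root}.
\end{proof}

Let $N$ be the least integer such that $\la=2^N$ satisfies $\la^{1/2}\ge1+2\si$.

\begin{lemma}
\label{lem real}
Let $y_1,\dots,y_n\in Y$ be a triangular system for $\langle B\cdot,\cdot\rangle$.
Define $S:\BC^n\to Y$ on the standard basis by $Se_j=\la^{j/2}y_j$, and let
$A=S^*BS$. For $x\in\BC^n$, put $u=\sum\la^{-j/2}x_je_j$ and $y=\sum x_jy_j$. Then
$$
\fh[u]=\Re\langle By,y\rangle,\qquad \|u\|\le\max_j|x_j|,\qquad
\|A^{1/2}u\|\le C\|x\|,
$$
and
\begin{equation}
\label{blocks}
b_k(u)\le2\sum_j2^{-|k-Nj|/2}|x_j|,\qquad k\in\BZ .
\end{equation}
\end{lemma}

\begin{proof}
The first two assertions hold because $Su=y$ and $\la\ge2$. Put
$De_j=\la^je_j$. Then
$$
\langle AD^{-1}e_j,e_k\rangle=\la^{(k-j)/2}\langle By_j,y_k\rangle .
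$$
These entries vanish for $k>j$ and have modulus one for $k=j$. By \eqref{CS}, the
off-diagonal part of $AD^{-1}$ has norm at most
$\si\sum_{d\ge1}\la^{-d/2}\le1/2$. Hence $\|Av\|\le2\|Dv\|$ for all $v$, and
Theorem A gives $\|A^{1/2}u\|\le C\|D^{1/2}u\|=C\|x\|$. Finally,
$$
\|E_ke_j\|\le\min(1,2^{-k}\|Ae_j\|)\le2\min(1,2^{Nj-k}),
$$
which implies \eqref{blocks}.
\end{proof}

For a subspace $Z\subset Y$, denote by $\La(B;Z)$ the value of $\La$ at the
restriction of $\langle B\cdot,\cdot\rangle$ to $Z$. Suppose that
finite-dimensional subspaces $Z_\nu$ increase and that their union is dense in
$Z$. Positive definiteness on a finite-dimensional subspace survives small
perturbations of its basis. So the functions $n_\pm$ for $Z_\nu$ increase to those
for $Z$, and by monotone convergence
\begin{equation}
\label{exhaust}
\La(B;Z)=\sup\{\La(B;Z_0):\ Z_0\subset Z,\ \dim Z_0<\infty\}.
\end{equation}

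\begin{proof}[Proof of Theorem \ref{thm main}, \textup{(2)}]
The upper bound follows from (1), because $\La(\fa)\le\La(B)$.

Let $Z_0\ne\{0\}$ be a finite-dimensional subspace of $Y$. On $Z_0$, the form
$\langle B\cdot,\cdot\rangle$ is isomorphic to some $\fb_\phi$. By Proposition
\ref{prop K} and \eqref{coerc}, there are a triangular system $(y_j)$ in $Z_0$
and a unit vector $x$ such that $y=\sum x_jy_j$ satisfies
$\Re\langle By,y\rangle\ge ce^{2\La(B;Z_0)}$. Lemma \ref{lem real} provides an
operator $S$ with range $Z_0$ and a vector $u$ such that
\begin{equation}
\label{bad}
\|u\|\le1,\qquad\|A^{1/2}u\|\le C,\qquad\fh[u]^{1/2}\ge c\,e^{\La(B;Z_0)} .
\end{equation}
Together with \eqref{exhaust}, this proves the lower bound.
\end{proof}

\section{THE CRITERION AND THE COUNTEREXAMPLES}

\begin{proof}[Proof of Theorem \ref{thm crit}]
By Theorem \ref{thm main}, (ii) implies (i).

Suppose that $\La(B)=\infty$. Restriction to a subspace $Z$ of finite codimension
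$d$ lowers $m(t)$ by at most $d$, and hence lowers $\log^+m(t)$ by at most
$\log(d+1)$. So $\La(B;Z)=\infty$ for every such $Z$. Using \eqref{exhaust}, we
choose inductively finite-dimensional subspaces $Z_\nu$ with
$\La(B;Z_\nu)\ge\nu$, each orthogonal to $Z_\mu+BZ_\mu+B^*Z_\mu$ for all
$\mu<\nu$.

Let $S_\nu:X_\nu\to Z_\nu$ and $u_\nu\in X_\nu$ be as in \eqref{bad}. The operator
$S=\bigoplus S_\nu$ from $\bigoplus X_\nu$ to $Y$ is closed and densely defined,
and $A=S^*BS$ is the orthogonal sum of the operators $S_\nu^*BS_\nu$. The
sequence $(u_\nu)$ is bounded in $\cD(A^{1/2})$ and unbounded in $V$. By the
closed graph theorem, $\cD(A^{1/2})\not\subset V$. Thus (i) implies (ii).

To compare (ii) and (iii), put $\Theta=\arctan K$, where $K$ is the operator from
Section 1.1. Then
$$
\Im(e^{-it}B)=\cos t\,(\Re B)^{1/2}(\tan\Theta-\tan t)(\Re B)^{1/2}.
$$
So $n_\pm(t)$ is the rank of $(\Theta-t)_\pm$. The operator $\tan\Theta-\tan t$
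differs from $\Theta-t$ by a bounded invertible factor. Therefore
$\Im(e^{-it}B)\in\Som$ if and only if both operators $(\Theta-t)_\pm$ belong to
$\Som$.

Let $T\ge0$ be a bounded operator, and let $n(t)$ be the rank of its spectral
projection for $(t,\infty)$. The integral $\int_0^\infty\log^+n(t)\,dt$ is
infinite if $T$ is not compact, and equals $\sum_{k\ge2}s_k(T)\log\frac k{k-1}$
if $T$ is compact. So it is finite exactly when $T\in\Som$. Hence the right side
of \eqref{median} is finite exactly when $\Im(e^{-is}B)\in\Som$. Since
\eqref{median} is an equality for $s=t_0$, conditions (ii) and (iii) are
equivalent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm embed}, \textup{(2)}]
Put $\be=2\al/\pi$. On compactly supported step functions on the line, consider
the form
$$
\fb(f,g)=\be(1+\be)\iint_{s>t}(s-t)^{\be-1}f(s)\overline{g(t)}\,ds\,dt .
$$
Insert the factor $e^{-\eps(s-t)}$, use Plancherel's theorem and let
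$\eps\downarrow0$. This gives
$$
\fb[f]=\frac{\Gamma(2+\be)}{2\pi}\int(-i\xi)^{-\be}|\widehat f(\xi)|^2\,d\xi,
\qquad \widehat f(\xi)=\int f(s)e^{-is\xi}\,ds .
$$
So $\fb$ is of angle $\al$ and has a positive definite real part. For an interval
$I$, we have $\fb[\mathbf 1_I]=|I|^{1+\be}=|I|^{2/r}$.

Given $x_1,\dots,x_n\in(0,1]$, take adjacent intervals $I_1,\dots,I_n$, ordered
from left to right, with $|I_j|=x_j^r$. The functions
$y_j=x_j^{-1}\mathbf 1_{I_j}$ form a triangular system for $\fb$, and
$\sum x_jy_j$ is the indicator of an interval of length $\|x\|_r^r$. Let $Y$ be
their span, with the norm $(\Re\fb[\cdot])^{1/2}$. Then
$\fb=\langle B\cdot,\cdot\rangle$ on $Y$, where $\Re B=I$. Lemma \ref{lem real}
gives an operator $A_x$ and a vector $u_x$ that satisfy \eqref{blocks} and
\begin{equation}
\label{ux}
\|u_x\|\le1,\qquad\fh[u_x]^{1/2}=\|x\|_r .
\end{equation}

Choose $x=(1,\dots,1)\in\BC^n$, and denote these objects by $A_n$ and $u_n$. Then
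$\fh[u_n]^{1/2}=n^{1/r}$. By \eqref{blocks} and Young's inequality,
$\|u_n\|_{A_n,q}\le Cn^{1/q}$. Moreover, $A_nE_k=E'_kA_nE_k$, so that
$$
\fh[u_n]\le|\langle A_nu_n,u_n\rangle|\le2\sum_kb_k(u_n)b'_k(u_n)
\le2\|u_n\|_{A_n,q}\,\|u_n\|_{A_n^*,q'} .
$$
For $q>r$, that is, for $q'<r'$, we conclude that
$$
\frac{\fh[u_n]^{1/2}}{\|u_n\|+\|u_n\|_{A_n,q}}\to\infty,\qquad
\frac{\|u_n\|_{A_n^*,q'}}{\|u_n\|+\fh[u_n]^{1/2}}\to\infty .
$$
By the closed graph theorem, the form of the operator
$A=\bigoplus_n(A_n\oplus A_n^*)$ has the required properties.
\end{proof}

Recall that $\cD(A^{1/2})=\cD(|A|^{1/2})$ by Theorem A. In terms of logarithmic
corrections to this space, the loss in the square root problem is as follows.

\begin{corollary}
Let $\gamma\ge0$. The inclusion
$\cD\big(|A|^{1/2}\log^\gamma(2+|A|)\big)\subset V$ holds for all closed densely
defined forms of angle $\al$ if and only if $\gamma>\al/\pi$.
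\end{corollary}

\begin{proof}
The graph norm of the space on the left is equivalent to
$$
\|u\|+\Big(\sum_k(1+|k|)^{2\gamma}b_k(u)^2\Big)^{1/2}.
$$
Since $1/r-1/2=\al/\pi$, H\"older's inequality shows that this norm dominates
$\|u\|_{A,r}$ when $\gamma>\al/\pi$. Theorem \ref{thm embed} then gives the
inclusion.

It suffices to disprove the inclusion for $\gamma=\al/\pi$. Take $x_j=j^{-1/r}$,
$1\le j\le n$, in \eqref{ux}, and put $L_n=\sum_{j\le n}1/j$. Then
$\fh[u_x]^{1/2}=L_n^{1/r}$. By \eqref{blocks} and the inequality
$1+|k|\le(1+Nj)(1+|k-Nj|)$, the above norm of $u_x$ is at most
$C(\sum_jj^{2\gamma}x_j^2)^{1/2}=CL_n^{1/2}$. Since $r<2$, the inclusion fails for
the orthogonal sum of these operators $A_x$.
\end{proof}

\begin{remarks}
(1) Suppose that $\Im B$ has rank at most $n$. Then \eqref{median} with $s=0$
gives $\La(B)\le\frac\al\pi\log n$. Hence $\ka(S^*BS)\le Cn^{\al/\pi}$ for every
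$S$, bounded or not. By Theorem \ref{thm main}, this order is attained for
$B=e^{i\al}I_k\oplus e^{-i\al}I_k$, where $k=\lfloor n/2\rfloor$.

(2) Compactness of $\Im B$ is not sufficient. Let $B=I+iK$, where $K=K^*$ is
compact and $s_k(K)=\log^{-p}(k+1)$, $p>0$. By Theorem \ref{thm crit}, all
operators $S^*BS$ have the square root property if and only if $p>1$.
\end{remarks}

\section{PROOFS OF AUXILIARY LEMMAS}

\begin{proof}[Proof of Lemma \ref{lem frac}]
Divide $[0,1]$ into intervals $I_1,\dots,I_n$ of lengths $l_1,\dots,l_n$, ordered
from left to right. The function $f=\sum_jl_j^{-1}\mathbf 1_{I_j}v_j$ takes
values in a finite-dimensional space. Put $g(s)=s^{-\be}e^{-s}$ for $s>0$ and
$g(s)=0$ for $s\le0$. Then $\widehat g(\xi)=\Gamma(1-\be)(1+i\xi)^{\be-1}$. By
Plancherel's theorem,
$$
Q:=\iint g(s-t)\,\fb(f(t),f(s))\,dt\,ds
=\frac1{2\pi}\int\widehat g(\xi)\,\fb[\widehat f(\xi)]\,d\xi .
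$$

The integral of $g(s-t)$ over $t\in I_j$, $s\in I_k$ vanishes if $j>k$. If
$j\le k$, we integrate first over the longer interval and find that it is at most
$\min(l_j,l_k)\max(l_j,l_k)^{1-\be}/(1-\be)$. Therefore
\begin{equation}
\label{Q upper}
|Q|\le\frac1{1-\be}\sum_{j\le k}(l_jl_k)^{-\be/2}\,|\fb(v_j,v_k)| .
\end{equation}

Put $\eta=\frac\pi2-\arctan|\xi|$. The modulus of the argument of
$\widehat g(\xi)\,\fb[\widehat f(\xi)]$ does not exceed
$$
(1-\be)\arctan|\xi|+\frac{\pi\be}2=\frac\pi2-(1-\be)\eta .
$$
By concavity, $\sin((1-\be)\eta)\ge(1-\be)\sin\eta=(1-\be)(1+\xi^2)^{-1/2}$. Also,
$|\widehat g(\xi)|\ge\Gamma(1-\be)(1+\xi^2)^{-1/2}$. Since $\Gamma(2-\be)\ge3/4$,
we obtain
\begin{equation}
\label{Q lower}
\Re Q\ge\frac34\cdot\frac1{2\pi}\int\frac{\Re\fb[\widehat f(\xi)]}{1+\xi^2}\,d\xi .
\end{equation}

The function $\chi(s)=\exp(-\operatorname{dist}(s,[0,1]))$ satisfies
$$
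\frac1{2\pi}\int(1+\xi^2)|\widehat\chi|^2\,d\xi=\int(\chi^2+\chi'^2)\,ds=3,
\qquad
\sum_jv_j=\int\chi f\,ds=\frac1{2\pi}\int\overline{\widehat\chi}\,\widehat f\,d\xi .
$$
As $(\Re\fb[\cdot])^{1/2}$ is a seminorm, the Cauchy--Schwarz inequality gives
$$
\Re\fb\Big[\sum_jv_j\Big]\le
\frac3{2\pi}\int\frac{\Re\fb[\widehat f(\xi)]}{1+\xi^2}\,d\xi .
$$
By \eqref{Q lower}, the right side is at most $4\Re Q$, and \eqref{Q upper}
finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem cot}]
We may permute the coordinates. Arrange them so that, for $1\le k<n/2$, the $k$th
largest one is $\phi_k$ and the $k$th smallest one is $\phi_{n-k}$. For
$1\le k\le n/2$, let $\delta_k\in[0,\pi)$ be the difference between the $k$th
largest and the $k$th smallest coordinate.

Put $\zeta=e^{2\pi i/n}$ and $e_j=n^{-1/2}(\zeta^{-jl})_{l=1}^n$. Then
$\langle\phi e_j,e_k\rangle=n^{-1}\sum_l\phi_l\zeta^{(k-j)l}$. The terms with
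$l=n$ are real. For $z=\zeta^l$ with $1\le l<n$,
$$
\sum_{j<k}z^{k-j}=\sum_{d=1}^{n-1}(n-d)z^d=\frac n{1-z}-n,\qquad
\Im\frac1{1-z}=\frac12\cot\frac{\pi l}n .
$$
Since $\cot x\ge1/x-2/\pi$ on $(0,\pi/2]$, it follows that
$$
\frac1n\Im\sum_{j<k}\langle\phi e_j,e_k\rangle
=\frac1{2n}\sum_{k\le n/2}\delta_k\cot\frac{\pi k}n
\ge\frac1{2\pi}\sum_{k\le n/2}\frac{\delta_k}k-\frac12 .
$$
Finally, $m(t)\le n/2$, the set $\{t:m(t)\ge k\}$ is an interval of length
$\delta_k$, and $\log^+m\le\sum_{k\le m}1/k$. Hence
$2\pi\La(\phi)\le\sum_{k\le n/2}\delta_k/k$, which completes the proof.
\end{proof}

\end{document}
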